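\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\area}{\mathrm{Area}}

\numberwithin{equation}{section}

\begin{document}

\title[Correlations of directions]{On the theorems of Boca and Zaharescu on correlations of directions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider the directions from a point $z$ to the integer points of the square $[-Q,Q]^2$. Boca and Zaharescu showed, using Kloosterman sums, that their pair correlation, averaged over $z$ in a disc, equals $\frac{2\pi\lambda}{3}+O(Q^{-\frac{1}{10}+\delta})$. We give a short proof based on Parseval's identity, and reduce the error to $O(Q^{-1}\ln Q)$. They also showed that for every $z$ the $6$-level correlation is eventually larger than $Q^{\frac14-\delta}$. One application of Dirichlet's approximation theorem gives a lower bound of order $Q$.
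\end{abstract}

\maketitle

\section{Introduction}

An observer at a point $z$ of the plane sees each integer point in some direction, and one may ask how much these directions resemble random ones at the scale of their mean spacing. Boca and Zaharescu \cite{BZ} found the limiting pair correlation on average over $z$, with a power saving in the error. Marklof and Str\"ombergsson \cite{MS} later obtained the limiting spacing distribution for every $z$, using Ratner's theorem. Building on this, El-Baz, Marklof and Vinogradov \cite{EMV} proved that the pair correlation converges for each Diophantine $z$, and Kim and Marklof \cite{KM} weakened the Diophantine condition. These pointwise results come without a rate, and we know of no proof of the estimate in \cite{BZ} other than the original one. The purpose of this note is to give a much shorter one.

To state the results, let $\Box_Q=\Z^2\cap[-Q,Q]^2$ for integers $Q\geq 1$, and let $N=(2Q+1)^2$. Write $\theta_{P,P'}(z)\in[0,\pi]$ for the angle between the vectors $P-z$ and $P'-z$; when $z\in\Z^2$, the point $P=z$ is left out of all counts. For $\lambda>0$ put
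\[
\RR^{(2)}_{z,Q}(\lambda)=\frac1N\,\#\Big\{(P,P')\in\Box_Q^2\,:\,P\neq P',\ \theta_{P,P'}(z)\leq\frac{2\pi\lambda}{N}\Big\}.
\]
Fix a disc $\D_0$ of radius $r_0$ with center in $[0,1)^2$, and let
\[
R^{(2)}_{\D_0,Q}(\lambda)=\frac{1}{\area(\D_0)}\int_{\D_0}\RR^{(2)}_{z,Q}(\lambda)\,dz.
\]
Sections 2--4 contain the proof of the following estimate, which is \cite[Theorem 1.1]{BZ} with a smaller error term.

\begin{thm}\label{T1}
For every $\lambda>0$,
\[
R^{(2)}_{\D_0,Q}(\lambda)=\frac{2\pi\lambda}{3}+O_{\D_0,\lambda}\Big(\frac{\ln Q}{Q}\Big)\qquad\text{as }Q\to\infty.
\]
\end{thm}

The proof in \cite{BZ} evaluates, for each pair $(P,P')$, the area of the set of $z\in\D_0$ for which the pair is counted. Summing these areas leads to the congruence $xy\equiv h\pmod q$ and to Weil's bound for Kloosterman sums, and the resulting error is $O(Q^{-\frac1{10}+\delta})$. As in \cite{BZ}, we sort the pairs by their difference $v=P-P'$, but we do not evaluate the individual areas. Instead, the sum over $P$ and the integral over $z$ are merged into one integral over $u=P-z$, which runs through a long thin region in the direction of $v$. The only cancellation needed is that in the integral of an exponential over an interval.

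The idea of expanding a lattice point count in a Fourier series in the shift goes back to Kendall \cite{K}, and smoothing by convolution is a standard device in lattice point problems. Sums of $|v|^2$ like the one that yields our main term also occur in the work of Parkkonen and Paulin \cite{PP} on logarithms of complex lattice points.

With the error $O(Q^{-\frac12}\ln Q)$, the proof applies to any convex body in place of $\D_0$; see the remark at the end of Section 4. That the shape should not matter was suggested in \cite{BZ}.

The last section deals with higher correlations. For $\nu\geq2$ and $\lambda\in(0,\infty)^{\nu-1}$, let $N\RR^{(\nu)}_{z,Q}(\lambda)$ be the number of $\nu$-tuples $(P_1,\dots,P_\nu)$ of distinct points of $\Box_Q$ such that $\theta_{P_i,P_{i+1}}(z)\leq 2\pi\lambda_i/N$ for $1\leq i<\nu$.

\begin{thm}\label{T2}
Let $\nu\geq5$ and $\lambda\in(0,\infty)^{\nu-1}$. If $Q$ is large enough in terms of $\nu$ and $\lambda$, then for all $z\in[0,1)^2$
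\[
\RR^{(\nu)}_{z,Q}(\lambda)\gg_{\nu,\lambda}Q^{\frac\nu2-2}.
\]
\end{thm}

For $\nu=6$ this improves the bound $Q^{\frac14-\delta}$ of \cite[Theorem 1.2]{BZ}. As in \cite[Corollary 1.3]{BZ}, the square may be replaced by other regions.

\begin{cor}\label{C3}
Let $\Omega\subset\R^2$ be a bounded open set containing the origin. Theorem \ref{T2} remains true, with constants depending also on $\Omega$, when $\Box_Q$ is replaced by $\Z^2\cap Q\Omega$ and $N$ by the cardinality of this set.
\end{cor}

The divergence comes from a cluster of points on a single line. Such a line is used in \cite{BZ} when $z$ is rational, and in \cite[Section 1]{EMV} when $z$ lies on a line through two integer points. For general $z$, the argument of \cite{BZ} constructs many lines through a rational point close to $z$. We use one line through the origin. The restriction $\nu\geq 5$ belongs to the method: the limiting distribution found in \cite{MS} already has infinite third moment \cite{EMV}.

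\section{A periodic approximation for $\RR^{(2)}_{z,Q}(\lambda)$}

In Sections 2--4 we assume that $Q$ is large, and implied constants depend only on $\D_0$ and $\lambda$. We write $|u|$ for the Euclidean norm, $\|u\|$ for the maximum norm, $u\wedge v$ for the determinant, $v^\perp$ for $v$ rotated by a right angle, and $e(t)=e^{2\pi it}$. Put $c=1+r_0$, let $T$ be either of the numbers $Q\pm c$, and set
\[
K_T=[-T,T]^2,\qquad \VV=\{v\in\Z^2:0<\|v\|\leq2T\},\qquad \tau=\tan\frac{2\pi\lambda}{N}.
\]
Then
\begin{equation}\label{tau}
\tau T^2=\frac{\pi\lambda}{2}+O(Q^{-1}).
\end{equation}

Two nonzero vectors $u$ and $u-v$ form an angle of at most $2\pi\lambda/N$ exactly when $|u\wedge v|\leq\tau\,u\cdot(u-v)$. For $v\in\VV$ we therefore define
\[
E_v=\big\{u\in K_T\cap(K_T+v)\,:\,|u|>|u-v|,\ \ |u\wedge v|\leq\tau\,u\cdot(u-v)\big\},
\]
and consider the bounded, nonnegative, $\Z^2$-periodic function
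\[
H_T(z)=2\sum_{v\in\VV}\ \sum_{P\in\Z^2}\mathbf 1_{E_v}(P-z).
\]
Almost every $z$ is neither an integer point nor equidistant from two integer points. For such $z$, $H_T(z)$ counts the ordered pairs of distinct integer points $P,P'$ in $z+K_T$ with $\theta_{P,P'}(z)\leq2\pi\lambda/N$; the factor $2$ accounts for the choice of the point farther from $z$. If $z\in\D_0$, then $z+K_{Q-c}\subseteq[-Q,Q]^2\subseteq z+K_{Q+c}$. Hence
\begin{equation}\label{sandwich}
H_{Q-c}(z)\leq N\RR^{(2)}_{z,Q}(\lambda)\leq H_{Q+c}(z)\qquad\text{for almost all }z\in\D_0.
\end{equation}
The substitution $u=P-z$ gives the Fourier coefficients of $H_T$:
\begin{equation}\label{unfold}
\widehat H_T(k):=\int_{[0,1)^2}H_T(z)e(-k\cdot z)\,dz=2\sum_{v\in\VV}\int_{E_v}e(k\cdot u)\,du,\qquad k\in\Z^2.
\end{equation}

To describe $E_v$, put $r=|v|\geq1$ and use the orthonormal coordinates $(s,t)$ given by $u=(sv+tv^\perp)/r$. The point $u-v$ has coordinates $(s-r,t)$, so $E_v$ is the part of $K_T\cap(K_T+v)$ where
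\begin{equation}\label{coords}
s>\frac r2\qquad\text{and}\qquad r|t|\leq\tau\big(s(s-r)+t^2\big).
\end{equation}
On $E_v$ we have $s(s-r)+t^2=u\cdot(u-v)\leq2T^2$, and therefore
\begin{equation}\label{thin}
|t|\leq\frac Cr,\qquad\text{where }C=2\tau T^2\ll1.
\end{equation}

\section{A formula for $\widehat H_T(0)$}

By \eqref{unfold}, the mean value of $H_T$ is twice the sum of the areas of the sets $E_v$. In the next lemma the integral is zero if $\|v\|>T$.

\begin{lem}\label{Larea}
For every $v\in\VV$,
\[
\area(E_v)=2\tau|v|^2\int_{1\leq\sigma\leq T/\|v\|}\sigma(\sigma-1)\,d\sigma+O\Big(\frac1{|v|}\Big).
\]
\end{lem}

\begin{proof}
Put $\rho=Tr/\|v\|\leq\sqrt2\,T$. Let $\ell(s)$ be the measure of the section of $E_v$ at $s$. Let $\ell_0(s)=2\tau s(s-r)/r$ for $r\leq s\leq\rho$, and $\ell_0(s)=0$ otherwise. The substitution $s=r\sigma$ shows that $\int\ell_0$ is the stated main term, so we have to compare $\ell$ with $\ell_0$.

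In the strip \eqref{thin}, $\|u\|$ differs from $T|s|/\rho$ by at most $C$. A point of the strip is thus inside $K_T$ if $|s|\leq\rho-2C$, and outside $K_T$ if $|s|>\rho+2C$. Moreover, on $E_v$ we have $s>\frac12$ and $s(s-r)\geq-t^2\geq-C^2$, whence $s\geq r-2C^2$. So $\ell(s)=\ell_0(s)=0$ if $s<r-2C^2$ or $s>\rho+2C$.

If $r\leq s\leq\rho-2C$, then $u$ and $u-v$ lie in $K_T$ whenever $|t|\leq C/r$, and $\tau s(s-r)\leq C$. By \eqref{coords} and \eqref{thin}, the section contains all $t$ with $r|t|\leq\tau s(s-r)$, and only $t$ with $r|t|\leq\tau s(s-r)+\tau C^2$. Hence $\ell(s)=\ell_0(s)+O(\tau/r)$.

The remaining $s$ lie in two intervals of length $O(1)$, and there we use $\ell,\ell_0\leq2C/r$. In total $\int|\ell-\ell_0|\ll(\tau T+1)/r\ll1/r$.
\end{proof}

\begin{prop}\label{Pmean}
$\displaystyle\quad\widehat H_T(0)=\frac{2\pi\lambda}{3}\,N+O(Q\ln Q)$.
\end{prop}

\begin{proof}
We have $\sum_{v\in\VV}|v|^{-1}\ll T$, and $\sum_{\|v\|\leq X}|v|^2=\frac83X^4+O(X^3)$ for $X\geq1$. Summing Lemma \ref{Larea} over $v$ gives
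\begin{align*}
\widehat H_T(0)&=4\tau\int_1^T\sigma(\sigma-1)\sum_{\|v\|\leq T/\sigma}|v|^2\,d\sigma+O(T)\\
&=\frac{32}{3}\,\tau T^4\int_1^T\frac{\sigma-1}{\sigma^3}\,d\sigma+O(T\ln T)
=\frac{16}{3}\,\tau T^4+O(T\ln T).
\end{align*}
It remains to use \eqref{tau} and $4T^2=N+O(Q)$.
\end{proof}

\section{Estimating the coefficients $\widehat H_T(k)$}

The other Fourier coefficients are smaller than $\widehat H_T(0)$ by almost a factor $Q$, uniformly in the frequency.

\begin{prop}\label{Pcoef}
Let $k=dk_0$, where $d\geq1$ is an integer and $k_0\in\Z^2$ is primitive. Then
\[
\widehat H_T(k)\ll\Big(1+\frac{Q}{|k_0|}\Big)\ln Q\ll Q\ln Q.
\]
\end{prop}

\begin{proof}
The set $K_T\cap(K_T+v)$ is convex, and $s(s-r)$ is increasing for $s>r/2$. By \eqref{coords}, for fixed $t$ the values of $s$ that occur in $E_v$ form an interval, of length at most $2T$. Along it $k\cdot u$ is linear in $s$ with slope $k\cdot v/r$. Integrating first in $s$ and then over $|t|\leq C/r$, we get
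\[
\int_{E_v}e(k\cdot u)\,du\ll\min\Big\{\frac{T}{|v|},\frac{1}{|k\cdot v|}\Big\}.
\]
We insert this in \eqref{unfold}. The vectors $v\in\VV$ with $k\cdot v=0$ have the form $jk_0^\perp$ with $0<|j|\leq2T$, and they contribute $O(T|k_0|^{-1}\ln T)$. For $m\neq0$, the integer solutions of $k\cdot v=m$ are spaced $|k_0|$ apart on a line, so $O(1+T/|k_0|)$ of them lie in $\VV$. At most $\#\VV\ll T^2$ different integers $m$ occur, so the sum of $1/|m|$ over them is $O(\ln T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $0<\eps<\frac12\min\{r_0,1\}$. Let $\chi_\pm$ be the indicator functions of the discs of radius $r_0\pm\eps$ concentric with $\D_0$, and let $\phi$ be the uniform probability density on the disc $|z|\leq\eps$. The convolutions $w_\pm=\chi_\pm*\phi$ satisfy $w_-\leq\mathbf 1_{\D_0}\leq w_+$, so \eqref{sandwich} gives
\begin{equation}\label{smooth}
\frac1N\int_{\R^2}H_{Q-c}\,w_-\leq\area(\D_0)\,R^{(2)}_{\D_0,Q}(\lambda)\leq\frac1N\int_{\R^2}H_{Q+c}\,w_+.
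\end{equation}

If $f$ is bounded and has compact support, the numbers $\widehat f(k)=\int_{\R^2}f(z)e(-k\cdot z)\,dz$, $k\in\Z^2$, are the Fourier coefficients of its periodization $\sum_{P\in\Z^2}f(z+P)$. The periodizations of $\chi_\pm$ are $O(1)$, and the integer translates of $\phi$ have disjoint supports. By the Cauchy--Schwarz inequality and Parseval's identity,
\begin{equation}\label{l1}
\sum_k|\widehat w_\pm(k)|\leq\Big(\sum_k|\widehat\chi_\pm(k)|^2\Big)^{\frac12}\Big(\sum_k|\widehat\phi(k)|^2\Big)^{\frac12}\ll\Big(\int_{\R^2}\phi^2\Big)^{\frac12}\ll\frac1\eps.
\end{equation}
Since $\widehat w_\pm(0)=\area(\D_0)+O(\eps)$, Parseval's identity and Proposition \ref{Pmean} yield
\begin{equation}\label{parseval}
\begin{split}
\frac1N\int_{\R^2}H_T\,w_\pm&=\frac1N\sum_k\widehat H_T(k)\,\overline{\widehat w_\pm(k)}\\
&=\frac{2\pi\lambda}{3}\,\area(\D_0)+O\Big(\eps+\frac{\ln Q}{Q}+\frac{S}{Q^2}\Big),
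\end{split}
\end{equation}
where $S=\sum_{k\neq0}|\widehat H_T(k)\,\widehat w_\pm(k)|$. Proposition \ref{Pcoef} and \eqref{l1} give $S\ll\eps^{-1}Q\ln Q$. With $\eps=Q^{-\frac12}$, we conclude from \eqref{smooth} and \eqref{parseval} that
\begin{equation}\label{half}
R^{(2)}_{\D_0,Q}(\lambda)=\frac{2\pi\lambda}{3}+O(Q^{-\frac12}\ln Q).
\end{equation}
This already proves \cite[Theorem 1.1]{BZ}.

For the smaller error, take $\eps=Q^{-1}$. The Fourier transform of a disc of radius $R$ has modulus $R\,|J_1(2\pi R|k|)|/|k|$, and the Bessel function satisfies the classical bound $J_1(x)\ll x^{-\frac12}$ for $x>0$. Thus $|\widehat w_\pm(k)|\leq|\widehat\chi_\pm(k)|\ll|k|^{-\frac32}$. Now Proposition \ref{Pcoef} and \eqref{l1} give
\[
S\ll\frac{\ln Q}{\eps}+Q\ln Q\sum_{d\geq1}d^{-\frac32}\sum_{k_0\neq0}|k_0|^{-\frac52}\ll Q\ln Q,
\]
and the error in \eqref{parseval} is $O(Q^{-1}\ln Q)$.
\end{proof}

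\noindent{\bf Remark.} Formula \eqref{half} holds for any bounded set $\D_0$ of positive area whose boundary has an $\eps$-neighborhood of area $O(\eps)$, in particular for any convex body. One takes $c=\sup_{z\in\D_0}\|z\|$, and lets $\chi_\pm$ be the indicator functions of $\D_0$ with this neighborhood added or removed. Nothing else in the proof changes.

\section{On the higher level correlations}

We find a line through the origin that passes very close to $z$ and contains many points of $\Box_Q$.

\begin{proof}[Proof of Theorem \ref{T2}]
Let $z=(x,y)$ and $Q\geq6$. By symmetry we may assume that $y=\alpha x$ with $0\leq\alpha\leq1$. Dirichlet's approximation theorem provides integers $q$ and $a$ with $1\leq q\leq Q^{\frac12}$ and $|q\alpha-a|\leq Q^{-\frac12}$. Then $0\leq a\leq q$, and the vector $v=(q,a)$ satisfies
\[
|v\wedge z|=x\,|q\alpha-a|\leq Q^{-\frac12}.
\]

Put $\kappa=\min\{\frac12,\frac{\lambda_1}{21},\dots,\frac{\lambda_{\nu-1}}{21}\}$ and $M=\lfloor\kappa Q^{\frac12}\rfloor$. The interval $[\frac{Q}{2q},\frac Qq]$ has length at least $M$, so we can choose $M$ consecutive integers $j$ in it. The corresponding points $jv$ belong to $\Box_Q$. The vectors $jv-z$ have first coordinate at least $\frac Q2-1\geq\frac Q3$, and their second coordinates are all positive if $a\geq1$ and all equal if $a=0$. So the angle $\theta$ between two of them is acute, and
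\[
\theta\leq\frac\pi2\sin\theta=\frac\pi2\cdot\frac{|j-j'|\,|v\wedge z|}{|jv-z|\,|j'v-z|}\leq\frac{9\pi\kappa}{2Q^2}\leq\frac{2\pi\lambda_i}{N}\qquad(1\leq i<\nu),
\]
because $N\leq9Q^2$. Every $\nu$-tuple of distinct points among these $M$ is therefore counted, and for large $Q$
\[
\RR^{(\nu)}_{z,Q}(\lambda)\geq\frac{M(M-1)\cdots(M-\nu+1)}{N}\gg_{\nu,\lambda}Q^{\frac\nu2-2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{C3}]
For large $Q$, the set $\Z^2\cap Q\Omega$ contains $\Box_{Q'}$ for some integer $Q'\gg_\Omega Q$, and it has at most $A\,\#\Box_{Q'}$ elements, where $A$ depends only on $\Omega$. Its $\nu$-level correlation at $\lambda$ is thus at least $A^{-1}\RR^{(\nu)}_{z,Q'}(\lambda/A)$, and Theorem \ref{T2} applies.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BZ} F. P. Boca and A. Zaharescu, \emph{On the correlations of directions in the Euclidean plane}, Trans. Amer. Math. Soc. \textbf{358} (2006), 1797--1825; arXiv:math/0404112.

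\bibitem{EMV} D. El-Baz, J. Marklof and I. Vinogradov, \emph{The distribution of directions in an affine lattice: two-point correlations and mixed moments}, Int. Math. Res. Not. (2015), 1371--1400; arXiv:1306.0028.

\bibitem{K} D. G. Kendall, \emph{On the number of lattice points inside a random oval}, Quart. J. Math. Oxford Ser. \textbf{19} (1948), 1--26.

\bibitem{KM} W. Kim and J. Marklof, \emph{Poissonian pair correlation for directions in multi-dimensional affine lattices, and escape of mass estimates for embedded horospheres}, arXiv:2302.13308.

\bibitem{MS} J. Marklof and A. Str\"ombergsson, \emph{The distribution of free path lengths in the periodic Lorentz gas and related lattice point problems}, Ann. of Math. \textbf{172} (2010), 1949--2033.

\bibitem{PP} J. Parkkonen and F. Paulin, \emph{Pair correlations of logarithms of complex lattice points}, Res. Number Theory \textbf{10} (2024), Article 24; arXiv:2206.14600.

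\end{thebibliography}

\end{document}
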